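\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{move}[theorem]{Move}
\newtheorem*{whitney}{Whitney trick}
\newtheorem*{compression}{Compression theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\fq}{fq}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\cone}{cone}

\title{A Short Proof of the Concordance Light Bulb Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Klug and Miller says that two homotopic $\pi_1$-negligible surfaces in a 4-manifold, one of which has a framed immersed dual sphere, are concordant exactly when their Freedman--Quinn invariant vanishes. We give a short proof that treats all genera at once. It rests on the observation that a framed dual lifts to the frame bundle. As a result, one ambient surgery removes a trivially covered double circle of an immersed concordance, however knotted or linked its preimage is, and two more undo the change in the domain. We also show that the invariant is well defined in positive genus, which repairs a known gap.
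\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the concordance version of the 4-dimensional light bulb theorem, due to Klug and Miller \cite{KM21}. That theorem upgrades a homotopy between embedded surfaces to a concordance, provided that one surface has a suitable dual sphere and that an obstruction coming from elements of order two in the fundamental group vanishes.

Manifolds are smooth and oriented throughout, and maps are smooth. Surfaces are closed and connected. The 4-manifold $X$ is connected but need not be compact, so we may discard its boundary.

We review the earlier proofs in \S\ref{sec:context}. In \S\ref{sec:fq} we define the Freedman--Quinn invariant $\fq$ and explain what its vanishing provides. The concordance is built in \S\ref{sec:concordance}, and \S\ref{sec:examples} compares the argument with known examples.

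\begin{definition}
Two surfaces $F_0,F_1\subset X$ are \emph{concordant} if there is a proper embedding $F\times I\hookrightarrow X\times I$, for some surface $F$, that takes $F\times\{i\}$ onto $F_i\times\{i\}$ for $i=0,1$ and carries the orientation of $F$ to that of $F_i$.
\end{definition}

\begin{definition}
A map from a connected manifold is \emph{$\pi_1$-negligible} if it induces the trivial homomorphism of fundamental groups. We apply the same term to a submanifold whose inclusion has this property.
\end{definition}

\begin{definition}
A \emph{dual} to a surface $F_0\subset X$ is an immersed 2-sphere $G$ that meets $F_0$ exactly once, transversely. It is \emph{framed} if its normal Euler number is even.
\end{definition}

Here is the theorem that we reprove.

\begin{theorem}[{\cite[Theorem 1.4]{KM21}}]\label{main}
Let $F_0$ and $F_1$ be homotopic $\pi_1$-negligible embeddings of a surface $F$, of any genus, in a 4-manifold $X$. Suppose that $F_0$ has a framed dual $G$. Then $F_0$ is concordant to $F_1$ if and only if $\fq(F_0,F_1)=0$.
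\end{theorem}

The construction has two steps.
\begin{itemize}
\item When $\fq$ vanishes, the Whitney trick embeds $F\times I$ in the 6-manifold $X\times I\times\R$. We project it to an immersion in $X\times I$. Along each double circle, the forgotten coordinate tells the two sheets apart.
\item Near such a circle the image is $S^1\times\cone(L)$, with $L$ the Hopf link. We replace this by an embedded $D^2\times L$. The double circle disappears, and the domain changes by two Dehn surgeries. The same move with $L$ the unknot reverses each of them.
\end{itemize}

In positive genus the statement itself needs attention. Klug and Miller later reported an error, found following remarks of Powell, in their proof that $\fq$ does not depend on the homotopy \cite[Lemma 6.1]{KM21}. They therefore restated the positive-genus result in terms of a chosen homotopy \cite[\S1]{KM22}. Proposition \ref{prop:welldefined} proves the independence, so the theorem holds as first stated.

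\section{Context and motivation}\label{sec:context}

Nothing in this section is needed for the proof.

Gabai's light bulb theorem \cite{Gab20} says that homotopic spheres with a common embedded dual of square zero are isotopic if $\pi_1(X)$ has no element of order two. Schneiderman and Teichner \cite{ST22} showed that for general $\pi_1(X)$ the only obstruction is $\fq$. Miller \cite{Mil21} used Gabai's theorem to produce a concordance when just one of the spheres has such a dual. For immersed duals, two methods are known.

The first is that of Freedman and Quinn \cite[Chapter 10]{FQ90}, corrected and extended by Stong \cite{Sto93} and worked out for concordance of spheres in \cite{KM22}. One starts with an immersed concordance and simplifies the link formed by the preimages of its double circles, using Whitney, finger and clasp moves and ambient Dehn surgery. This method also treats unframed duals, which we do not.

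The second is that of \cite{KM21}, and takes place in the universal cover. Three kinds of equivariant surgery are used: one eliminates the intersection circles preserved by a deck transformation, one unknots the remaining circles, and one removes them. This leaves an embedded 3-manifold of uncontrolled topology. It is made into a product by a theorem of Sunukjian \cite{Sun15}, which builds on Kervaire \cite{Ker65} and depends on spin cobordism of 3-manifolds (see \cite{Hel26} for a correction and an extension).

The proof below never simplifies the link of double points, does no equivariant surgery, and does not use Sunukjian's theorem or any substitute for it. The reason is that Move \ref{move} applies to any trivially covered double circle as it stands, and realizes Dehn surgery with \emph{any} integral framing. Each surgery can therefore be undone at once. The construction quotes two general theorems, neither of which involves a dual sphere. One is the Whitney trick in dimension six. The other is the compression theorem, which takes over the role that Smale--Hirsch theory plays in the earlier proofs, that of producing an immersion.

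Several ideas are borrowed. Ambient Dehn surgery, and the use of a framed dual to correct the parity of a framing, come from the works just cited. For a double circle, Move \ref{move} can be viewed as the unknotting and removal moves of \cite[\S5]{KM21} carried out simultaneously. The 6-dimensional description of $\fq$ is from \cite{FQ90,ST22}, and its relation to isotopy of spheres in $X\times\R$ is studied in \cite{ST22,KST24}. Lemma \ref{lem:bordism} extends the fact that $\mu_3$ factors through the Hurewicz map \cite[Lemma 4.2]{ST22}, and our treatment of basepoints is a homological form of the one in \cite[Lemma 2.1]{ST22}.

\section{The Freedman--Quinn invariant}\label{sec:fq}

Fix homotopic $\pi_1$-negligible embeddings $F_0,F_1\colon F\to X$ and put $W=X\times I$. Let $\wt X$ be the universal cover of $X$, and choose a lift $\wt F_0$ of $F_0$. Let $T_X$ be the set of elements of order two in $\pi_1(X)$, and let $\F_2T_X$ be the $\F_2$-vector space on this set.

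\subsection{A 6-dimensional definition}

Let $Y$ be a compact 3-manifold and $h\colon Y\to X\times\R^2$ a generic map, that is, an immersion whose only multiple points are finitely many transverse interior double points. Suppose that a lift $\wt h\colon Y\to\wt X\times\R^2$ is given. Ordering the preimages $x,y$ of a double point gives it a \emph{sign} $\varepsilon=\pm1$ and a \emph{label} $g\in\pi_1(X)$, defined by $\wt h(x)=g\wt h(y)$. The opposite order gives the label $g^{-1}$ and, since the sheets have odd dimension, the sign $-\varepsilon$. Set
\[
\mu(h)=\sum_{g\in T_X}\#\{\text{double points with label }g\}\cdot g\ \in\ \F_2T_X .
\]

\begin{lemma}\label{lem:bordism}
On closed 3-manifolds, $\mu$ defines a homomorphism $\Omega_3(\wt X)\to\F_2T_X$ from the oriented bordism group. It has the same image as the composite
\[
\mu_3\colon\pi_3(X)=\pi_3(\wt X)\longrightarrow\Omega_3(\wt X)\longrightarrow\F_2T_X .
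\]
\end{lemma}

\begin{proof}
Let $k\colon V^4\to\wt X\times\R^2\times I$ be a bordism between two such lifted maps, with its projection to $X\times\R^2\times I$ in general position. For $g\in T_X$, the unordered pairs $\{x,y\}$ with $k(x)=gk(y)$ form a manifold of dimension $4+4-7=1$. It is compact, since the equation has no solution with $x=y$. Its boundary consists of the double points with label $g$ at the two ends, so $\mu$ is a bordism invariant. It is additive because two maps can be translated apart in the $\R^2$ factor.

Finally, $\Omega_3(\wt X)\cong H_3(\wt X;\Z)$, and the Hurewicz map $\pi_3(\wt X)\to H_3(\wt X;\Z)$ is onto because $\wt X$ is simply connected.
\end{proof}

\begin{definition}
A \emph{track} is a generic map $h\colon F\times I\to W\times\R\subset X\times\R^2$ that takes interior to interior and equals $(x,s)\mapsto(F_i(x),s,0)$ near $F\times\{i\}$ for $i=0,1$. Any homotopy from $F_0$ to $F_1$ yields one. We lift $h$ so that it starts at $\wt F_0$, and define
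\[
\fq(F_0,F_1)=[\mu(h)]\ \in\ \F_2T_X/\mu_3(\pi_3(X)).
\]
\end{definition}

\begin{proposition}\label{prop:welldefined}
If $F_0$ has a dual $G$, then $\fq(F_0,F_1)$ depends neither on the track nor on the parametrizations of the oriented surfaces $F_0$ and $F_1$.
\end{proposition}

\begin{proof}
Let $h$ and $h'$ be tracks, possibly for different parametrizations. Their lifts end at lifts $\wt F_1$ and $g\wt F_1$ of $F_1$. Both are homologous to $\wt F_0$, so $g\wt F_0$ is homologous to $\wt F_0$. Some lift of $G$ meets $\wt F_0$ once and misses every other lift of $F_0$. Hence $g=1$.

We may therefore glue $h$ to the reverse of $h'$ along both ends. This gives a generic map of a closed oriented 3-manifold to $X\times S^1\times\R\subset X\times\R^2$, with a lift to $\wt X\times\R^2$. Its value of $\mu$ is $\mu(h)+\mu(h')$, which lies in $\mu_3(\pi_3(X))$ by Lemma \ref{lem:bordism}.
\end{proof}

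Another choice of $\wt F_0$ conjugates all the labels. Conjugation preserves $\mu_3(\pi_3(X))$, so the vanishing of $\fq$ is unaffected. In \cite{KM21}, $\fq$ is computed from a based homotopy after an isotopy of $F_1$. An isotopy contributes no double points, so the two definitions agree.

\subsection{From six dimensions to five}

An immersion of a 3-manifold in $W$ that is in general position has no triple points. If the boundary is embedded, its double points form circles.

\begin{definition}
Let $Y$ be a compact connected 3-manifold with $\partial Y=\partial(F\times I)$. A \emph{type I cobordism} is a $\pi_1$-negligible immersion $f\colon Y\to W$ in general position such that
\begin{itemize}
\item $f$ takes interior to interior and equals $(x,s)\mapsto(F_i(x),s)$ on a collar of $F\times\{i\}$ for $i=0,1$;
\item the preimage of each double circle has two components.
\end{itemize}
\end{definition}

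The name follows the terminology for double circles in \cite{KM22}. We use the next two theorems to find such an immersion.

\begin{whitney}[{\cite{Whi44}, \cite[Chapter 5]{Wal99}}]
Consider two double points, with ordered preimages $(x,y)$ and $(x',y')$ and opposite signs, of a generic map from a 3-manifold to a 6-manifold. Join $x$ to $x'$ and $y$ to $y'$ by disjoint arcs avoiding the other double points. If the image of the arcs is a null-homotopic loop, then a regular homotopy supported in the interior removes these two double points and leaves the others unchanged.
\end{whitney}

\begin{compression}[{\cite[\S2, relative version]{RS01}}]
Let $M$ be a compact manifold properly embedded in $Q\times\R$, with $\dim Q>\dim M$. Suppose that $M$ has a nowhere zero normal vector field that points in the positive $\R$ direction near $\partial M$. Then $M$ is isotopic, relative to a neighborhood of $\partial M$, to an embedding whose projection to $Q$ is an immersion.
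\end{compression}

\begin{proposition}\label{prop:typeI}
If some track $h$ has $\mu(h)\in\mu_3(\pi_3(X))$, then there is a type I cobordism $F\times I\to W$.
\end{proposition}

\begin{proof}
\emph{Embedding the track.} Take a generic lifted 3-sphere in the interior of $W\times\R$ with the same value of $\mu$ as $h$, and translate it along $\R$ until it misses $h$. Tube it to $h$ along an arc that lifts to an arc between the chosen lifts. Now $\mu(h)=0$. If the number of double points with label $1$ is odd, also tube $h$ to a small copy of Whitney's immersion $S^3\to\R^6$ with a single double point.

The double points can now be paired, and their preimages ordered, so that each pair has equal labels and opposite signs. If $g^2=1$, the number of double points with label $g$ is even, and we can choose their signs by choosing the orders. If $g^2\neq1$, their signed count is the intersection number of $\wt h$ with $g\wt h$. This is zero, because a translation along $\R$ separates the two maps while keeping their boundaries disjoint.

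For a pair with common label $g$, the loop in the Whitney trick lifts to a loop in $\wt h\cup g\wt h$, so it is null-homotopic. We may thus assume that $h$ is an embedding.

\emph{Projecting it.} The normal bundle of $h$ has the form $\xi\times I$ for an oriented 3-plane bundle $\xi$ over $F$. At the two ends, the $\R$ direction gives unit sections $v_0,v_1$ of $\xi$. After a homotopy they agree outside a disk, over which they differ by some $d\in\pi_2(S^2)=\Z$. The Euler numbers of $v_0^\perp$ and $v_1^\perp$ then differ by $\chi(S^2)\,d=2d$. These Euler numbers are $F_0\cdot F_0$ and $F_1\cdot F_1$, which are equal, so $d=0$. Hence the $\R$ direction extends from a neighborhood of the boundary to a nowhere zero normal field on $h$.

By the compression theorem we may assume that $h=(f,t)$, where $f\colon F\times I\to W$ is an immersion. Perturb $f$ into general position, so slightly that $h$ remains an embedding. The function $t$ takes different values at the two preimages of each double point of $f$. The preimage of a double circle therefore splits into an upper and a lower component. Finally, $f$ is $\pi_1$-negligible because $F_0$ is.
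\end{proof}

\section{Concordance of surfaces with a framed dual}\label{sec:concordance}

From now on $F_0$ has a framed dual $G$. Let $P\to W$ be the bundle of positively oriented tangent frames. A loop in $P$ is a loop in $W$ with a framing of $TW$ along it. It is null-homotopic precisely when the loop in $W$ bounds a singular disk over which the framing extends. The following lemma is the only place where the construction uses $G$.

\begin{lemma}\label{lem:frames}
Let $f\colon Y\to W$ be a type I cobordism and put $E=W\setminus f(Y)$. A loop in $P|_E$ that is null-homotopic in $P$ is null-homotopic in $P|_E$.
\end{lemma}

\begin{proof}
Let $Y^\circ$ be $f(Y)$ with the double circles deleted. A generic null-homotopy avoids the fibers over the double circles and is transverse to the codimension two submanifold $P|_{Y^\circ}$. In $\pi_1(P|_E)$, the loop is therefore a product of conjugates of meridians of this submanifold. Since $Y^\circ$ is a link complement in $Y$, both $Y^\circ$ and $P|_{Y^\circ}$ are connected. So all the meridians are conjugate up to inversion, and it suffices to contract one of them.

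Place $G$ in a level $X\times\{s\}$ with $s>0$ small, where it meets $f(Y)$ once, transversely. The pullback of $TW$ to this sphere is $TS^2\oplus\nu(G)\oplus\R$. It has $w_2=0$ because $G$ is framed, and so it is trivial. Thus $G$ lifts to a sphere in $P$ that meets $P|_{f(Y)}$ once, transversely. Deleting a small disk around the intersection point leaves a null-homotopy of a meridian in $P|_E$.
\end{proof}

\begin{move}[Surger a circle]\label{move}
Let $f\colon Y\to W$ be a type I cobordism, and let $C\subset f(Y)$ be either
\begin{enumerate}
\item[(a)] a double circle, or
\item[(b)] a circle disjoint from the double circles, which is the image of a framed knot in the interior of $Y$.
\end{enumerate}
Then there is a type I cobordism $f'\colon Y'\to W$, where $Y'$ is obtained from $Y$ by integral Dehn surgery on the link $f^{-1}(C)$, with the given framing in case \textup{(b)}. The maps $f$ and $f'$ agree outside an arbitrarily thin tubular neighborhood of this link, and the new solid tori contain no preimages of double points.
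\end{move}

\begin{proof}
\emph{The model.} Give $B^4\subset\mathbb{C}^2$ coordinates $(z,w)$. Let $L\subset S^3$ be the Hopf link $\{zw=0\}$ in case (a) and the unknot $\{w=0\}$ in case (b). The normal bundle of $C$ in $W$ is a sum of two plane bundles. In case (a) these are its normal bundles in the two sheets, which are not interchanged along $C$ because $f$ has type I. In case (b) they are its normal bundle in $Y$ and the normal bundle of $f$. Both summands are orientable, hence trivial. So $C$ has a thin tubular neighborhood $N$ with an orientation-preserving parametrization
\[
\phi\colon S^1\times B^4\to N,\qquad \phi^{-1}(f(Y))=S^1\times\cone(L),
\]
and in case (b) we may take the $z$ coordinate to give the prescribed framing. These properties persist if $\phi$ is precomposed with the twist
\[
\tau(\theta,z,w)=(\theta,z,e^{i\theta}w).
\]

Since $L$ lies in a 3-ball in $S^3$, we can identify $B^4$ with $[1,2]\times B^3$, up to rounding corners, so that $L$ lies in the interior of $\{2\}\times B^3$. We regard $L$ as a link in $B^3$. Polar coordinates give an identification, which we may take to preserve orientation,
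\[
S^1\times B^4=A\times B^3\subset\R^2\times\R^3,\qquad A=\{u\in\R^2:1\le|u|\le2\}.
\]
Writing $D=\{|u|\le2\}$, we have $S^1\times L=\partial D\times L$. Let $e=(e_1,\dots,e_5)$ be the constant framing of $\R^2\times\R^3$.

\emph{Filling in the annulus.} The circle $C$ is the homeomorphic image of a loop in $Y$, so it bounds a singular disk in $W$. The obstruction to extending the framing $\phi_*e$ over this disk lies in $\pi_1(\SO(5))=\Z/2$. Replacing $\phi$ by $\phi\circ\tau$ alters the framing along $C$ by one full rotation of a plane, which changes the obstruction. We may therefore assume that $\phi_*e|_C$ is null-homotopic in $P$.

The circle $\gamma=\phi(\{|u|=1\}\times\{0\})$ lies in $E=W\setminus f(Y)$ and is homotopic to $C$ in $N$. By Lemma \ref{lem:frames}, it bounds a singular disk $\Delta$ in $E$ over which $\phi_*e|_\gamma$ extends. Pushing radially outward in $B^4$ deformation retracts $E$ onto $E\setminus\mathring N$. By this and general position ($2+2<5$), we can homotope $\Delta$ in $E$, relative to $\gamma$, to an embedded disk in the interior of $W$ that meets $N$ only in $\gamma$ and extends $\phi|_{A\times\{0\}}$ to a smooth embedding of $D$.

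The coordinate fields $e_1,e_2$ extend to a framing of $T\Delta$. The obstruction to extending $e_3,e_4,e_5$ to a normal framing of $\Delta$ thus maps, under the isomorphism $\pi_1(\SO(3))\to\pi_1(\SO(5))$, to the obstruction to extending $e$, which is zero. Thickening $\Delta$, we extend $\phi$ for small $\delta>0$ to an embedding
\[
\Phi\colon(A\times B^3)\cup(D\times\delta B^3)\to W
\]
that takes $\{|u|\le1\}\times\delta B^3$ into $E$.

\emph{Cutting and pasting.} Choose a smooth function $\rho\colon D\to(0,1]$ equal to $\delta$ on the unit disk and to $1$ near $\partial D$. The map
\[
D\times L\to W,\qquad(u,x)\mapsto\Phi\bigl(u,\rho(u)x\bigr)
\]
is an embedding. Its image meets $f(Y)\setminus\mathring N$ exactly in their common boundary $\phi(S^1\times L)$. Replace $f(Y)\cap N$ by this copy of $D\times L$, smooth the seam, and call the resulting immersion $f'\colon Y'\to W$.

In the domain, each solid torus $S^1\times D^2$ of $f^{-1}(N)$ has been replaced by $D\times S^1$. This is Dehn surgery with the product framing. The double circles of $f'$ are those of $f$ outside $N$, with the same preimages. Every loop in $Y'$ can be pushed off the new solid tori, so $f'$ is $\pi_1$-negligible. Hence $f'$ is a type I cobordism.
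\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A concordance, straightened near its boundary, is a track without double points. So if $F_0$ and $F_1$ are concordant, then $\fq(F_0,F_1)=0$ by Proposition \ref{prop:welldefined}.

Conversely, suppose that $\fq(F_0,F_1)=0$. Proposition \ref{prop:typeI} gives a type I cobordism $F\times I\to W$. If it has a double circle, remove that circle by Move \ref{move}(a). This replaces two solid tori $S^1\times D^2$ in $F\times I$ by copies of $D\times S^1$ that contain no preimages of double points. Apply Move \ref{move}(b) to the core $\{0\}\times S^1$ of each copy in turn, with the product framing. The original meridians $\{\mathrm{pt}\}\times S^1$ then bound disks in the new solid tori, so the domain is again $F\times I$, by a diffeomorphism that is the identity near the boundary.

We now have a type I cobordism $F\times I\to W$ with one double circle fewer. After finitely many repetitions it is an embedding, and hence a concordance from $F_0$ to $F_1$.
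\end{proof}

\section{Examples}\label{sec:examples}

Three examples from the literature show what each hypothesis contributes to the argument.

\begin{example}
Schwartz \cite{Sch19} found homotopic spheres with a common framed dual and $\fq\neq0$. All of \S\ref{sec:concordance} is available for them, so they are joined by no type I cobordism $S^2\times I\to W$. Every generic immersed concordance between them has a double circle along which the two sheets are interchanged, and there the product model $S^1\times\cone(L)$ does not exist.
\end{example}

\begin{example}
Using Stong's invariant, Klug and Miller \cite[Example 7.2]{KM21} found homotopic spheres in $(S^1\times S^3)\#2\mathbb{C}P^2$ that have duals of odd square and are not concordant. Here $T_X$ is empty, so Proposition \ref{prop:typeI} still supplies a type I cobordism. The step that fails is Lemma \ref{lem:frames}, because such a dual does not lift to the frame bundle.
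\end{example}

\begin{example}
Niu \cite{Niu26} found homotopic $\pi_1$-injective surfaces with a common framed dual that are not concordant, although $\pi_1(X)$ is torsion-free. We used $\pi_1$-negligibility both to define the labels in \S\ref{sec:fq} and to ensure that the circle $C$ of Move \ref{move} bounds a disk in $W$.
\end{example}

\end{document}
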